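\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sG}{{\mathcal G}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BN}{{\mathbb N}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\rd}{{\rm d}}
\newcommand{\be}{{\bf e}}

\title[Finite generation and the formal principle]{Finite generation and the formal principle for indefinite normal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact submanifold satisfies the formal principle if its formal neighborhood determines its germ of neighborhoods. We prove a criterion for this with no sign condition on the normal bundle: it suffices that an algebra of twisted symmetric conormal sections be finitely generated and extend formally. As a consequence, the formal principle holds for every embedding of a Fano manifold of Picard number 1 and dimension at least 3 whose normal bundle is a sum of line bundles of arbitrary signs. It also holds for the zero section of any sum of line bundles on any Fano manifold. Finite generation cannot be omitted. In fact, we show that $\BP^1$ is the only projective manifold of positive dimension on which all vector bundles satisfy the formal principle.
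\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a compact submanifold of a complex manifold $X$. The Taylor expansions along $A$ of the transition functions of $X$ can be studied order by order, by cohomological methods. It is a classical problem to decide when they determine an actual neighborhood of $A$. We use the formulation in \cite{Hw}. All manifolds are connected, $\sI$ is the ideal of $A$, and $N$ is the normal bundle.

\begin{definition}\label{d.FP}
Write $(A/X)_{\ell}$ for the subspace defined by $\sI^{\ell+1}$, $(A/X)_{\infty}$ for the formal neighborhood, and $(A/X)_{\sO}$ for the germ of $X$ along $A$.
\begin{itemize}
\item[(i)] The embedding $A\subset X$ {\em satisfies the formal principle} if, for any formal isomorphism $\psi:(A/X)_{\infty}\to(\tilde A/\tilde X)_{\infty}$ with another embedding and any $\ell\geq 1$, some biholomorphism $(A/X)_{\sO}\to(\tilde A/\tilde X)_{\sO}$ agrees with $\psi$ on $(A/X)_{\ell}$.
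\item[(ii)] A vector bundle {\em satisfies the formal principle} if its zero section does so in the total space.
\end{itemize}
\end{definition}

Arnold \cite{Ar} found line bundles of degree 0 on elliptic curves for which the principle fails. The positive results fall into three groups. When $N$ is negative, the principle is due to Grauert \cite{Gr62}, and it extends to exceptional sets of modifications \cite{Ks81}. When $N$ is positive in a suitable sense, it is due to Griffiths \cite{Gi}, Commichau--Grauert \cite{CG} and Hirschowitz \cite{Hi}; see also \cite{Ks88}. Hwang \cite{Hw} reached the semi-positive case by Cartan's equivalence method, proving in particular that globally generated bundles on Fano manifolds satisfy the formal principle. This line is continued in \cite{HH}. Finally, there are linearization theorems which assume small divisor conditions, chiefly for flat normal bundles (\cite{Ar}, \cite{GS}).

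Much less is known when positive and negative normal directions occur together, as in $\sO(1)\oplus\sO(-1)$. Such a submanifold is not exceptional, and its deformations need not fill a neighborhood. Formal isomorphisms can diverge, so one cannot hope to prove that the given $\psi$ converges.

\medskip
In this paper we replace the sign conditions by a finiteness condition of the kind supplied by Mori theory.

\begin{definition}\label{d.R}
For a vector bundle $W$ and an ample line bundle $H$ on $A$, consider the bigraded algebra
$$R(W,H):=\bigoplus_{d,k\geq 0}H^0(A,H^d\otimes S^kW^*).$$
Suppose that $W=N$ and that $H$ is given on $(A/X)_{\infty}$. An element of bidegree $(d,k)$ is {\em extendable} if it is the leading term of a section of $H^d\otimes\sI^k$ on $(A/X)_{\infty}$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{t.main}
Let $A\subset X$ be a compact submanifold and let $H$ be a line bundle on $(A/X)_{\infty}$ which is ample on $A$. Assume that
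\begin{itemize}
\item[(i)] the algebra $R(N,H)$ is finitely generated;
\item[(ii)] the extendable elements span a subspace of finite codimension in $R(N,H)$; and
\item[(iii)] either {\rm (a)} $H$ comes from a holomorphic line bundle on a neighborhood of $A$, or {\rm (b)} $H^1(A,S^kN^*)=0$ for all large $k$.
\end{itemize}
Then $A\subset X$ satisfies the formal principle.
\end{theorem}

For example, Grauert's theorem for a hypersurface with negative normal bundle is the case $H=\sO_X(-A)$, where (ii) follows from Serre vanishing.

Here is the idea of the proof. Divergence comes from the loss in solving \v{C}ech equations with values in $S^kN^*$ for large $k$. Using the generators of $R(N,H)$ as coordinates, we turn all these equations at once into a division problem in one finitely generated module over a polynomial ring. In suitable norms, this problem can be solved with a bound independent of $k$. We use the bound twice. First we extend the generators, together with their relations, convergently to $X$. In the resulting coordinates we then correct $\psi$ by formal automorphisms until it converges.

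The first application concerns arbitrary embeddings. Nothing is assumed about $X$ except the normal bundle.

\begin{theorem}\label{t.Fano}
Let $A$ be a Fano manifold of Picard number 1, or a smooth complete intersection in a projective space, with $\dim A\geq 3$. If the normal bundle of an embedding $A\subset X$ is a direct sum of line bundles, of arbitrary signs, then $A\subset X$ satisfies the formal principle.
\end{theorem}

For projective spaces this determines the germ completely.

\begin{theorem}\label{t.tube}
Let $\BP^n\subset X$, $n\geq 3$, be an embedding whose normal bundle $N$ is a direct sum of line bundles. Then a neighborhood of $\BP^n$ in $X$ is biholomorphic to a neighborhood of the zero section of $N$.
\end{theorem}

For zero sections, conditions (ii) and (iii) are automatic.

\begin{theorem}\label{t.bundle}
A vector bundle $W$ on a projective manifold $A$ satisfies the formal principle if $R(W,H)$ is finitely generated for some ample $H$. This applies to
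\begin{itemize}
\item[(1)] any direct sum of line bundles on a Fano manifold;
\item[(2)] any bundle whose projectivization is a Fano manifold;
\item[(3)] any direct sum of integral powers of one ample line bundle; and
\item[(4)] any completely reducible homogeneous bundle on a rational homogeneous space.
\end{itemize}
\end{theorem}

In view of (1) and of Hwang's theorem, one might expect all vector bundles on a Fano manifold to satisfy the formal principle. This is false already on $\BP^2$, and the complete answer is as follows.

\begin{theorem}\label{t.P1}
Let $A$ be a projective manifold of positive dimension. Every vector bundle on $A$ satisfies the formal principle if and only if $A\cong\BP^1$.
\end{theorem}

Thus (i) cannot be dropped from Theorem \ref{t.main}, even when $A$ is simply connected. Neither can (ii): the elliptic curve with trivial normal bundle in Serre's ruled surface satisfies (i) and (iii), but violates the formal principle by \cite{LTV}. Our hypotheses are of a different kind from those of \cite{Hw}, and we make no claim about Hirschowitz's conjecture for general globally generated normal bundles.

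Section 2 contains the estimates. Theorems \ref{t.main} -- \ref{t.P1} are proved in Section 3.

Several ingredients are classical. Lemma \ref{l.div} is a form of Grauert--Hironaka division on privileged polydiscs (\cite{Dou}, \cite{Gr72}), and Lemma \ref{l.maj} is the method of majorants. Deforming equations together with charts is in the spirit of the work on embeddable CR structures in \cite{BE} and \cite{Mi}. The Baire argument in Lemma \ref{l.Baire} is of Cremer's type; related arguments for neighborhoods appear in \cite{Ar}, \cite{Ko} and \cite{FT}. The new point is that {\em finite generation excludes small divisors}, in a form strong enough to treat nonlinear neighborhoods.

\section{Estimates for \v{C}ech cochains of finitely generated modules}

\subsection{}
Let $P=\BC[x_1,\dots,x_m]$ and fix $2\leq s\leq m$. The indices $i,j$ run from $1$ to $s$. For $I\subset\{1,\dots,s\}$ put
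$$P_I=P[x_i^{-1}: i\in I],\qquad U_I=\{x\in\BC^m: x_i\neq 0\mbox{ for }i\in I\},$$
and let $\sO_I$ be the ring of holomorphic functions on $U_I$. Set $U=U_1\cup\dots\cup U_s$.

Given radii $r_1,\dots,r_m,\rho_1,\dots,\rho_s>1$, define a norm on $\sO_I$ through the Laurent expansion:
$$\Big\|\sum_e f_ex^e\Big\|=\sum_e|f_e|\prod_{e_\alpha>0}r_\alpha^{e_\alpha}\prod_{e_i<0}\rho_i^{-e_i}.$$
It is submultiplicative, $P_I$ is dense, and it dominates the supremum on
$$K_I=\{x: |x_\alpha|\leq r_\alpha\mbox{ for all }\alpha,\ |x_i|\geq\rho_i^{-1}\mbox{ for }i\in I\}.$$
A statement holds {\em for suitable radii} if it holds whenever each of $r_1,\dots,r_m$, $\rho_1,\dots,\rho_s$ is large enough in terms of its predecessors. Finitely many such statements can be arranged simultaneously.

\begin{lemma}\label{l.div}
Let $T:P_I^a\to P_I^b$ be a homomorphism. For suitable radii there is $C$ such that each $f$ in $T(P_I^a)$ (resp. $T(\sO_I^a)$) has a preimage in $P_I^a$ (resp. $\sO_I^a$) of norm at most $C\|f\|$. If $I=\emptyset$, then $C$ is independent of the $\rho_i$, and the quotient seminorm on the cokernel of $T$ is a norm.
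\end{lemma}

\begin{proof}
The norm of $P_I$ is the quotient of the weighted $\ell^1$-norm of the polynomial ring $P'=P[y_i:i\in I]$, where $y_i\mapsto x_i^{-1}$ and $\|y_i\|=\rho_i$. Let $E\subset (P')^b$ be the inverse image of $T(P_I^a)$. Order the monomials of $(P')^b$ first by position, and then lexicographically with $x_1<\dots<x_m<y_1<\dots<y_s$. Let $\{G_\nu\}$ be a finite Gr\"obner basis of $E$. Choose suitable radii, and then give rapidly increasing weights to the $b$ positions, which changes the norm to an equivalent one. The leading term of each $G_\nu$ then has at least twice the norm of the rest of $G_\nu$.

A step of the division algorithm cancels a term by subtracting a monomial multiple of some $G_\nu$. It lowers the norm by at least half the norm of that term. Hence each $f\in E$ equals $\sum h_\nu G_\nu$ with $\sum\|h_\nu\|\leq C\|f\|$. This proves the assertion for $P_I$. The last assertion follows because division never raises the norm and the remainder depends only on the class modulo $E$.

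If $0\neq f=Tu$ with $u\in\sO_I^a$, take $u'\in P_I^a$ very close to $u$, and $u''\in P_I^a$ with $Tu''=Tu'$ and $\|u''\|\leq C\|Tu'\|$. Then $u-u'+u''$ is a preimage of norm at most $(C+1)\|f\|$.
\end{proof}

From now on $P$ is bigraded, with $\deg x_\alpha=(d_\alpha,k_\alpha)\in\BN^2$ and $\deg x_i=(1,0)$ for $i\leq s$. We call the first entry the {\em $d$-degree}. The words homogeneous and equivariant refer to the corresponding action of $(\BC^*)^2$.

Let $M$ be a bigraded $P$-module with a fixed finite set of homogeneous generators. Then $M_I=M\otimes P_I$ and $M_I^{\rm an}=M\otimes\sO_I$ carry quotient seminorms. By Cartan's Theorem B, $M_I^{\rm an}$ is the space of sections on $U_I$ of the analytic sheaf defined by $M$. We use the following facts freely.
\begin{itemize}
\item The map $M_I\to M_I^{\rm an}$ is isometric with dense image, as $P_I$ is dense in $\sO_I$.
\item An $\sO_I$-linear map between two modules of the form $M_I^{\rm an}$ is bounded, as it lifts to a matrix over $\sO_I$.
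\item Taking a homogeneous component does not raise the seminorm.
\end{itemize}
Moreover, for $i\notin I$ and $u\in M_{I\cup\{i\}}$,
\begin{equation}\label{e.inf}
\|u\|=\inf\Big\{\sum_{l\geq 0}\rho_i^l\|u_l\|\ :\ u=\sum_{l\geq 0}u_lx_i^{-l},\ u_l\in M_I\Big\},
\end{equation}
where the sums are finite.

\subsection{}
We now bound the distance from an approximate section on $U$ to a true section.

\begin{lemma}\label{l.loc}
Let $q$ act injectively on a module $E$ with a seminorm satisfying $|u|\leq C|qu|$. If $u=\sum_{l=0}^pu_lq^{-l}$ in $E[q^{-1}]$ with $u,u_l\in E$, then $|u|\leq\sum C^l|u_l|$.
\end{lemma}

\begin{proof}
Put $b_0=u$ and $b_{l+1}=q(b_l-u_l)$. Then $|b_l|\leq|u_l|+C|b_{l+1}|$ and $b_{p+1}=0$.
\end{proof}

Together with Lemma \ref{l.div} and (\ref{e.inf}), this shows that for suitable radii
\begin{equation}\label{e.iso}
M\to M_i\ \mbox{ is isometric if $x_i$ acts injectively on $M$.}
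\end{equation}

\begin{definition}\label{d.adm}
An equivariant coherent algebraic sheaf $\sG$ on $U$ is {\em admissible} if
\begin{itemize}
\item[(1)] $x_i$ acts injectively on $\sG$ and on $\sG/x_j\sG$ for all $i\neq j$; and
\item[(2)] the part $M$ of $\Gamma(U,\sG)$ of nonnegative $d$-degree is a finitely generated $P$-module.
\end{itemize}
In this case $M_I=\Gamma(U_I,\sG)$ for $I\neq\emptyset$. An extension of admissible sheaves is admissible.
\end{definition}

\begin{proposition}\label{p.Cech}
Let $\sG$ be admissible. For suitable radii the following holds for every $n$. If $u_i\in M_i^{\rm an}$ have bidegree $(0,n)$ and $\|u_i-u_j\|<\beta$ in $M_{ij}^{\rm an}$ for all $i\neq j$, then there is $v\in M$ of bidegree $(0,n)$ with $\|u_i-v\|\leq 5\beta$ for all $i$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{l.div} to the matrices formed by $x_i$, or by $x_i$ and $x_j$, together with the relations of $M$. We obtain $C$, independent of the $\rho_i$, such that $\|a\|\leq C\|x_ia\|$ on $M$, and such that each $c\in x_iM+x_jM$ can be written as $x_ia+x_jb$ with $\|a\|,\|b\|\leq C\|c\|$. Take all $\rho_i\geq 2C$.

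Fix $i\neq j$. Let $M_j^+\subset M_j$ be the part of nonnegative $d$-degree, and let $|u|$ be the distance from $u\in M_j^+$ to $M$. We claim that
\begin{equation}\label{e.below}
\|u\|\leq 2C\|x_iu\|\quad\mbox{and}\quad|u|\leq 2C|x_iu|\qquad\mbox{for }u\in M_j^+.
\end{equation}
Both seminorms are additive over homogeneous components, so all elements may be taken homogeneous. Write $x_iu=\sum_{l=0}^pc_lx_j^{-l}$ with $c_l\in M$. Then $x_ix_j^pu\in M$. Definition \ref{d.adm} (1) shows that $x_j^pu$ has no pole, so $x_j^pu\in M$.

If $p=0$, this gives $\|u\|\leq C\|c_0\|$ in $M$. If $p>0$, it gives $c_p\in x_iM+x_jM$. Write $c_p=x_ia_p+x_jb$ as above. Replacing $u$ by $u-a_px_j^{-p}$ removes $c_p$ and changes $c_{p-1}$ to $c_{p-1}+b$. By descending induction,
$$u=\sum_{l=0}^pa_lx_j^{-l},\qquad a_l\in M,\qquad\|a_l\|\leq\sum_{h\geq l}C^{h-l+1}\|c_h\|.$$
Since $\rho_j\geq 2C$, we get $\sum_{l\geq e}\rho_j^l\|a_l\|\leq 2C\sum_{l\geq e}\rho_j^l\|c_l\|$ for $e=0$ and $e=1$. By (\ref{e.inf}), these are the two inequalities in (\ref{e.below}).

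The first inequality, Lemma \ref{l.loc} and (\ref{e.iso}) show that $M\to M_{ij}$ is isometric.

By density it suffices to prove the proposition, with $4\beta$ in place of $5\beta$, when $u_i\in M_i$. Write
$$u_j-u_i=\sum w_lx_i^{-l},\qquad u_i=\sum e_lx_i^{-l},$$
with $w_l\in M_j^+$, $e_l\in M$ and $\sum\rho_i^l\|w_l\|<\beta$. Then $u_j=\sum(w_l+e_l)x_i^{-l}$, and Lemma \ref{l.loc} for the seminorm $|\cdot|$ gives $|u_j|<\beta$. So for each $j$ there is $v_j\in M$ of bidegree $(0,n)$ with $\|u_j-v_j\|<\beta$. Then $\|v_j-v_1\|<3\beta$ in $M_{1j}$, hence in $M$. Take $v=v_1$.
\end{proof}

\subsection{}
Let $B,B'$ be normed spaces. A {\em convergent expression} is a series $F(w,t)=\sum_{p,n\geq 0}F_{p,n}(w,\dots,w)t^n$, where $F_{p,n}:B^p\to B'$ is $p$-linear of norm at most $K^{p+n+1}$ for some $K$. We write $[\,\cdot\,]_n$ for the coefficient of $t^n$.

\begin{lemma}\label{l.maj}
Let $F$ be a convergent expression and let $w=\sum_{n\geq 1}w_nt^n\in B[[t]]$. Put $w^{<n}=\sum_{l<n}w_lt^l$. Suppose that for some $C$, some integer $c\geq 0$ and all large $n$,
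$$\|w_n\|\leq C\Big(1+\sum_{e=0}^c\big\|[F(w^{<n},t)]_{n+e}\big\|\Big).$$
Then $\sum\|w_n\|\epsilon^n<\infty$ for some $\epsilon>0$.
\end{lemma}

\begin{proof}
Let the inequality hold for $n\geq n_0$, where $n_0>c$. Put $Y_n(t)=\sum_{n_0\leq l<n}\|w_l\|t^l$. Expanding $F$ around the fixed polynomial $w^{<n_0}$, we see that $F(w^{<n},t)$ is majorized by $K(1-Kt)^{-1}(1-KY_n)^{-1}$ for some $K\geq 1$.

Set $\sigma_p=Y_p(\epsilon)$ and assume $K\epsilon,K\sigma_p\leq 1/2$. Multiply the inequality by $\epsilon^n$ and sum over $n_0\leq n\leq p$. The terms of degree $0$, $1$ and $\geq 2$ in $Y_n$ give the three terms of
$$\sigma_{p+1}\leq C'(\epsilon^{n_0}+\epsilon\sigma_p+\epsilon^{-c}\sigma_p^2),$$
where $C'$ is independent of $p$ and $\epsilon$. The middle term has the factor $\epsilon$ because $Y_n$ has degree less than $n$. Since $\sigma_{n_0}=0$ and $n_0>c$, induction gives $\sigma_p\leq 2C'\epsilon^{n_0}$ for all $p$ when $\epsilon$ is small.
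\end{proof}

\section{Proofs of Theorems \ref{t.main} -- \ref{t.P1}}

We begin by putting Theorem \ref{t.main} in the setting of Section 2. We may assume $\dim A>0$. Write $R=R(N,H)$ and let $R'\subset R$ be the subalgebra spanned by the extendable elements. The hypotheses persist when $H$ is replaced by a positive power. So we may assume that $H|_A$ is very ample and that, for some $k_0$,
\begin{equation}\label{e.ext}
R'_{d,k}=R_{d,k}\qquad\mbox{if }d\geq 1\mbox{ or }k\geq k_0.
\end{equation}
As $R$ is a finite $R'$-module, $R'$ is finitely generated by the Artin--Tate lemma.

Choose homogeneous generators $x_1,\dots,x_m$ of $R'$ of nonzero bidegrees, of which the first $s=\dim A+1$ are general sections of $H|_A$. These $s$ sections have no common zero, and no two of their divisors share a component. Write $R'=P/(g^0)$, where $g^0$ is a column of homogeneous polynomials.

Let $Z$ be the fiber product over $A$ of $N$ and the complement of the zero section in $H^{-1}|_A$. Its part $Z_i$ over the affine set $A_i=\{x_i\neq 0\}$ is affine, with coordinate ring $R[x_i^{-1}]=R'[x_i^{-1}]$. Thus $Z$ is the smooth closed subscheme of $U$ defined by $g^0$.

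Every equivariant algebraic vector bundle $\sG$ on $Z$ is admissible. Indeed, Definition \ref{d.adm} (1) holds by the choice of the $x_i$. As $Z$ is quasi-affine, $\sG^*$ is generated by finitely many homogeneous sections. Multiplying them by powers of the $x_i$, we may assume that their $d$-degrees are nonnegative. They embed $M$ in a finite sum of copies of $R$, which gives (2).

Let $t:D\to\BC$ be the deformation of $X$ to the normal bundle. If $(y,y')$ are local coordinates on $X$ with $A=\{y'=0\}$, then $(y,y'/t,t)$ are coordinates on $D$, and $\{t=0\}=N$. The completion $\hat D$ along $N$ depends only on $(A/X)_{\infty}$. Let $\hat Z\to\hat D$ be the $\BC^*$-bundle of $H^{-1}$. It is a formal deformation of $Z$ with an action of $(\BC^*)^2$, for which $t$ has bidegree $(0,-1)$. For $k\geq 0$, its functions of bidegree $(d,k)$ are the $t^{-k}f$, where $f$ is a formal section of $H^d\otimes\sI^k$. Hence $R'$ is spanned by the reductions modulo $t$ of the global homogeneous functions of nonnegative $d$-degree.

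A {\em lift} is an $m$-tuple $\hat x$ of global functions on $\hat Z$, of bidegrees $(d_\alpha,k_\alpha)$, reducing to $x$. For $f\in\sO_I[[t]]$ we then have a function $f(\hat x)$ on $\hat Z_I$. Put
$$\be=\sum_\alpha d_\alpha x_\alpha\frac{\partial}{\partial x_\alpha},\qquad\nu_i(x)=\big(x_\alpha/x_i^{d_\alpha}\big)_{1\leq\alpha\leq m}.$$
The field $\be$ has no zero on $U$. The map $\nu_i$ identifies $N|_{A_i}$ with the slice $Z\cap\{x_i=1\}$, and $\nu_i\circ\nu_j=\nu_i$. According to the two cases of (iii), set $\pi_i={\rm id}$ in case (a) and $\pi_i=\nu_i$ in case (b).

\begin{lemma}\label{l.chart}
There are $m$-tuples $z_i$ of convergent homogeneous functions on $\hat Z_i$, and maps $\Phi_{ij}(x,t)$ holomorphic near $U_{ij}\times\{0\}$ with $\Phi_{ij}(x,0)=\pi_i(x)$, such that
\begin{equation}\label{e.chart}
z_i\equiv\pi_i(x)\bmod t,\qquad g^0(z_i)=0,\qquad z_i=\Phi_{ij}(z_j,t).
\end{equation}
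When $\pi_i=\nu_i$, the $i$-th entry of $z_i$ is $1$, and the construction takes place on $D$ and needs no line bundle outside $A$.
\end{lemma}

\begin{proof}
A Stein submanifold has a basis of Stein neighborhoods and a holomorphic tubular neighborhood (\cite{Si}; see also Section 3.3 of \cite{Fo}). For $A_i\subset X$, this identifies $D$ equivariantly with $N\times\BC$ near $N|_{A_i}\times\{0\}$. In case (a), $x_i$ extends to a holomorphic generator of $H$ near $A_i$, so the identification lifts to the $\BC^*$-bundles. Let $z_i$ correspond to $\pi_i(x)$ under this identification.

On overlaps, $z_i=\pi_i(z_j)+t\,h_{ij}(z_j,t)$, where $h_{ij}$ is holomorphic near $\pi_j(Z_{ij})\times\{0\}$ in the closed submanifold $\pi_j(Z_{ij})\times\BC$ of $U_{ij}\times\BC$. Extend $h_{ij}$ to a small Stein neighborhood of $U_{ij}\times\{0\}$.
\end{proof}

Let $\sT$ be the pull-back to $\hat Z$ of the sheaf of vector fields on $\hat D$ which annihilate $t$. If $\xi$ is a global section of $\sT$ of bidegree $(0,n)$ with $n\geq 1$, then $t^n\xi$ is a vector field on $(A/X)_{\infty}$ sending $\sI^k$ into $\sI^{k+n}$ for all $k\geq 0$. So $\exp(t^n\xi)$ is an automorphism of $(A/X)_{\infty}$ which is the identity on $(A/X)_{n-1}$.

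\begin{lemma}\label{l.AR}
Fix a lift $\hat x$.
\begin{itemize}
\item[(1)] For each $c\geq 0$, the sheaves $\sO_{\hat Z}/t^{c+1}$ and $\sT/t^{c+1}$, viewed on $U$ through $\hat x$, are analytifications of admissible sheaves.
\item[(2)] There is $c\geq 0$ such that, for $n\geq k_0$, each global section of $\sT/t^{c+1}$ of bidegree $(0,n)$ agrees modulo $t$ with a global section of $\sT$ of the same bidegree.
\end{itemize}
\end{lemma}

\begin{proof}
Leading terms of global homogeneous functions of nonnegative $d$-degree lie in $R'$. So we can correct $g^0$, order by order, to a homogeneous column $g'$ over $P[[t]]$ with $g'(\hat x)=0$. Since $t$ is not a zero divisor in $\sO_{\hat Z}$, we have $\sO_{\hat Z}=\sO_U[[t]]/(g')$. The Jacobian $\rd g'$ in the variables $x$ has constant rank on $\hat Z$, and $\sT=\ker(\rd g')/\sO_{\hat Z}\,\be$. Modulo $t^{c+1}$ these descriptions are algebraic. The $t$-adic filtrations have vector bundles on $Z$ as quotients, which proves (1).

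The map $v\mapsto v\wedge\be$ identifies $\sT$ with the kernel of
$$\Theta(\omega)=(\omega\wedge\be,\ \iota_{\rd g'}\omega),\qquad\omega\in\wedge^2\sO_{\hat Z}^m.$$
Here $\Theta$ is a homogeneous matrix over the Noetherian ring $S=P[[t]]/(g')$, say $\Theta:S^a\to S^b$. By the Artin--Rees lemma there is $c$ with $\Theta(S^a)\cap t^{c+1}S^b\subset t\,\Theta(S^a)$.

Consider a section of $\sT/t^{c+1}$ as in (2). By (\ref{e.ext}), the entries of the corresponding bivector can be lifted, one power of $t$ at a time, to give $\omega\in S^a$. Then $\Theta(\omega)$ is divisible by $t^{c+1}$ on $\hat Z$. As $S/tS=R'$ injects into the functions on $Z$, it is also divisible by $t^{c+1}$ in $S^b$. Hence $\Theta(\omega-t\omega')=0$ for some $\omega'\in S^a$. Take the component of $\omega-t\omega'$ of bidegree $(0,n)$.
\end{proof}

We now make our choices, in the following order.
\begin{itemize}
\item Fix a lift $\hat x$, and then $c$ as in Lemma \ref{l.AR}.
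\item Given $\ell$ as in Definition \ref{d.FP}, fix $n_0>\max(c,k_0,\ell)$. In case (b), require also $H^1(A,S^nN^*)=0$ for $n\geq n_0$.
\item Let $\sG=\sO_Z^m$ in case (a) and $\sG=\sO_Z^m/\sO_Z\be$ in case (b), graded as vector fields. Choose radii suitable for Proposition \ref{p.Cech} applied to $\sG$ and to $\sT/t^{c+1}$, for (\ref{e.iso}) applied to $R'$, and for Lemma \ref{l.div} applied to $g^0$ over all $P_i$ and $P_{ij}$.
\end{itemize}
Since $A$ is compact and the $\rho_i$ are large, we may also assume that
\begin{equation}\label{e.cover}
\mbox{each point of $A\subset N$ has a preimage in $Z$ interior to some $K_i$.}
\end{equation}
Below, $\hat x$ and $\psi$ are changed only by terms divisible by $t^{n_0}$, so nothing changes modulo $t^{c+1}$. The sign $\lesssim$ means inequality up to a constant independent of $n$. A series $\sum f_nt^n$ {\em converges in norm} if $\sum\|f_n\|\epsilon^n<\infty$ for some $\epsilon>0$.

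\begin{proposition}\label{p.eq}
The lift $\hat x$ can be changed by terms divisible by $t^{n_0}$ so that
\begin{itemize}
\item[(1)] $g(\hat x)=0$ for a column $g\equiv g^0\bmod t$ over $P[[t]]$ which converges in norm; and
\item[(2)] $\nu_i(\hat x)$ converges near each point of $Z$ interior to $K_i$.
\end{itemize}
\end{proposition}

\begin{proof}
We construct a homogeneous column $g$ over $P[[t]]$, homogeneous $m$-tuples $\Psi_i$ over $\sO_i[[t]]$, and matrices $a_i$ over $\sO_i[[t]]$ and $b_{ij}$ over $\sO_{ij}[[t]]$, satisfying
\begin{gather}
g(\hat x)=0,\qquad\Psi_i(\hat x)=z_i,\label{e.geo}\\
F_i:=g^0(\Psi_i)-a_ig=0,\qquad F_{ij}:=\Psi_i-\Phi_{ij}(\Psi_j,t)-b_{ij}g=0.\label{e.amb}
\end{gather}
In case (b), the $i$-th entry of $\Psi_i$ is kept equal to $1$. Modulo $t$, take $g=g^0$, $\Psi_i=\pi_i$, $b_{ij}=0$ and $a_i=a_i^0$, where $a_i^0$ is the diagonal matrix of powers of $x_i$ with $g^0\circ\pi_i=a_i^0g^0$.

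Let $w$ be the collection of unknowns minus these constant terms. Then $F=(F_i,F_{ij})$ is a convergent expression in $w$. Indeed, $\Phi_{ij}(\pi_j(x)+y,t)$ is holomorphic in $(x,y,t)$ near $U_{ij}\times\{0\}\times\{0\}$. Cauchy's estimates on a neighborhood of $K_{ij}$ bound the norms of its Taylor coefficients in $(y,t)$. The other terms are polynomial.

Suppose that the coefficients of order $<n$ have been chosen and that (\ref{e.geo}) and (\ref{e.amb}) hold modulo $t^n$. For these truncated unknowns, write
$$g(\hat x)=t^n\gamma,\qquad\Psi_i(\hat x)-z_i=t^nu_i,\qquad E_n=1+\|[F]_n\|.$$
Substituting $\hat x$ in $F$ and using (\ref{e.chart}), we obtain on $Z$, that is modulo $t$,
\begin{equation}\label{e.lin}
\rd g^0(\pi_i)\,u_i-a_i^0\gamma=[F_i]_n,\qquad u_i-\rd\pi_i(\pi_j)\,u_j=[F_{ij}]_n.
\end{equation}

\smallskip\noindent
{\em Step 1: changing the lift.} This step is omitted for $n<n_0$. We have $u_i\equiv\rd\pi_i(\xi_i)\bmod t$ for a unique section $\xi_i$ of $\sG$ on $Z_i$, of bidegree $(0,n)$. In case (b) this holds because $\rd\nu_i$ has kernel spanned by $\be$, and its image consists of the vectors with vanishing $i$-th entry. Since $\pi_i\circ\pi_j=\pi_i$, the second equation of (\ref{e.lin}) says $\rd\pi_i(\xi_i-\xi_j)=[F_{ij}]_n$. Thus $\|\xi_i-\xi_j\|\lesssim E_n$.

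Proposition \ref{p.Cech} gives a global section $v$ of $\sG$ of bidegree $(0,n)$ with $\|\xi_i-v\|\lesssim E_n$. It is represented by a tuple with entries $v_\alpha\in R_{d_\alpha,k_\alpha+n}$. In case (b) the obstruction to this lies in $H^1(A,S^nN^*)=0$. By (\ref{e.ext}), the tuple lifts to a homogeneous tuple $\hat v$ on $\hat Z$.

Replace $\hat x$ by $\hat x-t^n\hat v$. This changes neither $F$ nor the congruences modulo $t^n$. So (\ref{e.lin}) holds for the new $u_i$ and $\gamma$, and now $\|u_i\bmod t\|\lesssim E_n$. The entries of $\gamma\bmod t$ lie in $R'$. The first equation of (\ref{e.lin}) bounds them on $Z_1$, so (\ref{e.iso}) gives $\|\gamma\bmod t\|\lesssim E_n$ in $R'$.

\smallskip\noindent
{\em Step 2: choosing the coefficients of $t^n$.} Take homogeneous representatives $\bar u_i$ over $\sO_i$ and $\bar\gamma$ over $P$ of $u_i\bmod t$ and $\gamma\bmod t$. Subtract $t^n\bar u_i$ from $\Psi_i$ and $t^n\bar\gamma$ from $g$. Then (\ref{e.geo}) holds modulo $t^{n+1}$. By (\ref{e.chart}), the new $[F_i]_n$ and $[F_{ij}]_n$ vanish on $Z$. So they equal $a_{i,n}g^0$ and $b_{ij,n}g^0$ for some holomorphic matrices. After adding $t^na_{i,n}$ to $a_i$ and $t^nb_{ij,n}$ to $b_{ij}$, also (\ref{e.amb}) holds modulo $t^{n+1}$.

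For $n\geq n_0$, Step 1 allows us to take $\|\bar u_i\|,\|\bar\gamma\|\lesssim E_n$. The new $[F]_n$ differs from the old one by a fixed bounded linear function of $\bar u_i$ and $\bar\gamma$. So Lemma \ref{l.div} allows us to take $\|a_{i,n}\|,\|b_{ij,n}\|\lesssim E_n$.

\smallskip
The successive lifts have a $t$-adic limit, for which (\ref{e.geo}) holds. By Lemma \ref{l.maj} with $c=0$, the series $g$ and $\Psi_i$ converge in norm. This gives (1). Locally in the interior of $K_i$, the map $\Psi_i$ is a holomorphic function of $(\pi_i(x),t)$ which equals $\pi_i(x)$ at $t=0$. In case (b) we use here that it has $d$-degree $0$. Since $\Psi_i(\hat x)=z_i$ converges, so does $\pi_i(\hat x)$, by the inverse function theorem. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Fix $\hat x$ and $g$ as in Proposition \ref{p.eq}. Let $\psi:(A/X)_{\infty}\to(\tilde A/\tilde X)_{\infty}$ be given, and use it to identify the two submanifolds and their normal bundles. Apply Lemma \ref{l.chart} to $\tilde X$ with $\pi_i=\nu_i$, obtaining $\tilde z_i$ and $\tilde\Phi_{ij}$. The formal functions $\zeta_i=\psi^*\tilde z_i$ on $\hat Z_i$ satisfy
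$$\zeta_i\equiv\nu_i(x)\bmod t,\qquad g^0(\zeta_i)=0,\qquad\zeta_i=\tilde\Phi_{ij}(\zeta_j,t).$$
We look for new series $\Psi_i,a_i,b_{ij}$, normalized as in case (b) above, with $\Psi_i(\hat x)=\zeta_i$ and
$$F_i:=g^0(\Psi_i)-a_ig=0,\qquad F_{ij}:=\Psi_i-\tilde\Phi_{ij}(\Psi_j,t)-b_{ij}g=0.$$
This time $\hat x$ and the whole series $g$ stay fixed, and we change $\psi$ instead. As $g$ converges in norm, $F$ is again a convergent expression.

Suppose that the coefficients of order $<n$ have been chosen and that the equations hold modulo $t^n$. For the truncated unknowns, write
$$\Psi_i(\hat x)-\zeta_i=t^nu_i,\qquad E_n=1+\sum_{e=0}^c\|[F]_{n+e}\|.$$
We claim that for $n\geq n_0$ we can compose $\psi$ with an automorphism $\exp(t^n\xi)$ so that $\|u_i\bmod t\|\lesssim E_n$.

Work modulo $t^{c+1}$, with the seminorms provided by Lemma \ref{l.AR} (1). Since $n>c$, the terms quadratic in $u_i$ disappear, and
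\begin{equation}\label{e.lin2}
\rd g^0(\zeta_i)\,u_i=t^{-n}F_i(\hat x),\qquad u_i-\rd\tilde\Phi_{ij}(\zeta_j,t)\,u_j=t^{-n}F_{ij}(\hat x).
\end{equation}
The right hand sides have seminorm $\lesssim E_n$, and the matrices on the left do not depend on $n$.

On the smooth affine slice $Z\cap\{x_i=1\}$, the tangent bundle is the kernel of the constant rank map $\rd g^0$, acting on vectors with vanishing $i$-th entry. Choose splittings there and pull them back by $\zeta_i$. As $(\zeta_i,t)$ identifies $\hat D$ over $A_i$ with the product of the slice and a formal disc, we obtain fixed $\sO$-linear maps $\sigma_i$ and $\kappa_i$, with $\sigma_i$ taking values in $\sT/t^{c+1}$, such that
$$\sigma_i\circ\rd\zeta_i={\rm id},\qquad\rd\zeta_i\circ\sigma_i+\kappa_i\circ\rd g^0(\zeta_i)={\rm id}.$$
Let $\xi_i$ be the component of $\sigma_i(u_i)$ of bidegree $(0,n)$. The first equation of (\ref{e.lin2}) gives $\|u_i-\rd\zeta_i(\xi_i)\|\lesssim E_n$. By the chain rule, the second gives $\|\rd\zeta_i(\xi_i-\xi_j)\|\lesssim E_n$. Hence $\|\xi_i-\xi_j\|\lesssim E_n$.

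Proposition \ref{p.Cech} yields a global section $v$ of $\sT/t^{c+1}$ of bidegree $(0,n)$ with $\|u_i-\rd\zeta_i(v)\|\lesssim E_n$. By Lemma \ref{l.AR} (2), $v$ agrees modulo $t$ with a global section $\xi$ of $\sT$ of the same bidegree. Replace $\psi^*$ by $\exp(t^n\xi)\circ\psi^*$. Modulo $t$, this changes $u_i$ to $u_i-\rd\zeta_i(v)$, which proves the claim.

Now choose the coefficients of $t^n$ as in Step 2 above, with $\gamma=0$. For $n\geq n_0$ their norms are $\lesssim E_n$. The successive isomorphisms have an $\sI$-adic limit $\psi'$, which agrees with $\psi$ on $(A/X)_{\ell}$ because $n_0>\ell$. It satisfies $(\psi')^*\tilde z_i=\Psi_i(\hat x)$, and $\Psi_i$ converges in norm by Lemma \ref{l.maj}.

Since $\Psi_i$ has $d$-degree $0$, it is locally a holomorphic function of $(\nu_i(x),t)$ in the interior of $K_i$. By Proposition \ref{p.eq} (2) and (\ref{e.cover}), near each point of $A\subset D$ one of the tuples $(\psi')^*\tilde z_i$ converges. The entries $t^{k_\alpha}\tilde z_{i,\alpha}$ are holomorphic functions on $\tilde X$ which embed a neighborhood of $A_i$. Setting $t$ equal to a small nonzero constant, we see that their pull-backs by $\psi'$ converge on $X$. So $\psi'$ converges near every point of $A$, and it is the required biholomorphism of germs.
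\end{proof}

\begin{proof}[Proof of Theorem \ref{t.Fano}]
The Picard group of $A$ is generated by an ample line bundle $H$; for complete intersections this is the Lefschetz theorem. Moreover,
$$H^1(A,H^e)=H^2(A,H^e)=0\qquad\mbox{for all }e\in\BZ.$$
This follows from Kodaira vanishing in the Fano case, and from the Koszul resolution for complete intersections.

Each $S^kN^*$ is a sum of powers of $H$. The obstructions to extending $H$ to $(A/X)_{\infty}$ lie in the groups $H^2(A,S^kN^*)$, and those to extending sections lie in the groups $H^1(A,H^d\otimes S^kN^*)$. All of them vanish. Thus $H$ extends, and (ii) and (iii)(b) of Theorem \ref{t.main} hold.

For (i) we use the following standard fact. If $\bigoplus_\lambda B_\lambda$ is a finitely generated algebra graded by a lattice, and $\lambda_0,\dots,\lambda_p$ are lattice points, then
\begin{equation}\label{e.fg}
\bigoplus_{e\in\BN^{p+1}}B_{e_0\lambda_0+\dots+e_p\lambda_p}\ \mbox{ is finitely generated.}
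\end{equation}
Indeed, it is the ring of torus invariants of $B[y_0,\dots,y_p]$ with $\deg y_h=-\lambda_h$. Applying this to $B=\bigoplus_eH^0(A,H^e)$ gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.tube}]
The obstructions to a formal isomorphism between $X$ and $N$ along $A=\BP^n$ lie in $H^1(A,TA\otimes S^kN^*)$ and $H^1(A,N\otimes S^{k+1}N^*)$ for $k\geq 1$ (see \cite{Gi}, \cite{ABT}). They vanish, since $H^1(\BP^n,\sO(e))=H^1(\BP^n,T\BP^n(e))=0$ for all $e$ when $n\geq 3$. Apply Theorem \ref{t.Fano}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.bundle}]
Pull $H$ back to the total space of $W$. Each homogeneous element of $R(W,H)$ is then itself a section of a power of $H$. So Theorem \ref{t.main} applies.

The Cox ring of a Fano manifold, i.e., the algebra of sections of all its line bundles, is finitely generated (Corollary 1.3.2 of \cite{BCHM}). Thus (1) and (2) follow from (\ref{e.fg}), applied to the Cox ring of $A$ and to that of the bundle of lines in $W$, respectively. Case (3) was treated in the proof of Theorem \ref{t.Fano}.

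In case (4), write $A=G/Q$ with $G$ simply connected and semisimple. Then $W\oplus H^{-1}$ is associated with a $Q$-module $V$ on which the unipotent radical $Q_u$ acts trivially, and
$$R(W,H)=\big(\BC[G]^{Q_u}\otimes\BC[V]\big)^{Q/Q_u}.$$
The algebra $\BC[G]^{Q_u}$ is finitely generated (Section 16 of \cite{Gs}) and $Q/Q_u$ is reductive. So $R(W,H)$ is finitely generated.
\end{proof}

It remains to prove Theorem \ref{t.P1}. The next lemma produces small divisors from jumps of cohomology.

\begin{lemma}\label{l.Baire}
Let $V_\lambda$, $\lambda\in\Lambda$, be a holomorphic family of vector bundles on $A$ over a ball $\Lambda$. Let $h_k$ be the minimum of $h^0(A,S^kV_\lambda)$, and let $\Lambda_k\subset\Lambda$ be the set where this minimum is exceeded. If $\bigcup_{k\geq p}\Lambda_k$ is dense for every $p$, then $V_\lambda^*\oplus\sO$ violates the formal principle for some $\lambda$.
\end{lemma}

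\begin{proof}
View the family as one smooth Hermitian bundle $V$ with varying operators $\bar\partial_\lambda$. Let $\Omega_k$ be the set of $\lambda$ for which there is an $(h_k+1)$-dimensional space of smooth sections of $S^kV$ whose nonzero elements satisfy
$$\sup|\bar\partial_\lambda u|<k^{-k}\|u\|_{L^2}.$$
It is open and contains $\Lambda_k$, which is a proper analytic subset of $\Lambda$. By Baire's theorem, some $\lambda$ lies in infinitely many $\Omega_k$ and in no $\Lambda_k$. Fix it and write $V=V_\lambda$. For infinitely many $k\geq 2$ we find a smooth section $u_k$ with
$$u_k\perp H^0(A,S^kV),\qquad\|u_k\|_{L^2}=k^k,\qquad\sup|\bar\partial u_k|\leq 1.$$
Put $u_k=0$ for the other $k$.

On a finite cover of $A$ by small balls $B_\alpha$, solve $\bar\partial v_{k,\alpha}=\bar\partial u_k$ with $\sup|v_{k,\alpha}|\leq C^k$. The series
$$\eta_{\alpha\beta}=\sum_{k\geq 2}(v_{k,\alpha}-v_{k,\beta})$$
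form a cocycle of holomorphic functions near the zero section of $V^*$. Let $\tilde X$ be the affine line bundle over this neighborhood with fiber coordinates $y_\alpha=y_\beta+\eta_{\alpha\beta}$. It contains a copy of $A$, given by $y_\alpha=0$ over the zero section. The expression
$$\zeta=y_\alpha+\sum_{k\geq 2}(u_k-v_{k,\alpha})$$
defines a global formal function. Together with the projection to $V^*$, it identifies $(A/\tilde X)_{\infty}$ with the formal neighborhood of the zero section of $V^*\oplus\sO$.

If the formal principle held, there would be a holomorphic function $f\equiv\zeta\bmod\sI^2$ near $A$ in $\tilde X$. Formally, $f$ is a power series in $\zeta$ over $\prod_kH^0(A,S^kV)$. So its zero set is given by $\zeta=\sum_{k\geq 2}s_k$ with $s_k\in H^0(A,S^kV)$, that is, by
$$y_\alpha=\sum_{k\geq 2}(s_k-u_k+v_{k,\alpha}).$$
This series converges by the implicit function theorem. Hence $\|u_k-s_k\|_{L^2}$ grows at most exponentially. But it is at least $k^k$ for infinitely many $k$, a contradiction.
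\end{proof}

\begin{proof}[Proof of Theorem \ref{t.P1}]
Vector bundles on $\BP^1$ are sums of line bundles, so they satisfy the formal principle by Theorem \ref{t.bundle}. For any other $A$ we construct a family as in Lemma \ref{l.Baire}. If $A$ is a curve of positive genus, a ball in ${\rm Pic}^0(A)$ will do, since torsion points are dense. Assume from now on that $n=\dim A\geq 2$.

\smallskip\noindent
{\em The plane.} Let $C\subset\BP^2$ be a smooth cubic and let $L\in{\rm Pic}^0(C)$. Choose two sections generating $L^{-1}(3)$, and let $V^*$ be the kernel of the resulting surjection $\sO_{\BP^2}^2\to L^{-1}(3)$. This can be done algebraically as $L$ varies in a nonempty affine open subset $\Lambda'\subset{\rm Pic}^0(C)$. The kernel is locally free, and dualizing gives
$$0\to\sO^2\to V\to L\to 0.$$
If $f$ is a local equation of $C$, there is a local basis $e_1,e_2$ of $\sO^2$ such that $e_1/f,e_2$ is a basis of $V$.

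Filter $S^kV$ by the order of the pole along $C$. The lowest piece is $S^k(\sO^2)$. For $1\leq p\leq k$, the $p$-th quotient has the local $\sO_C$-basis $f^{-p}e_1^le_2^{k-l}$, $p\leq l\leq k$. So it is $L^p\otimes S^{k-p}(\BC^2)$. A nontrivial line bundle of degree $0$ on $C$ has no cohomology, and $H^1(\BP^2,\sO)=0$. Therefore
$$h^0(S^kV)=\begin{cases}k+1&\mbox{if $L$ is not torsion,}\\ k+2&\mbox{if $L$ has order exactly $k$.}\end{cases}$$
So the hypothesis of Lemma \ref{l.Baire} holds on any disc in $\Lambda'$. The filtration also shows that
\begin{equation}\label{e.neg}
H^0(\BP^2,S^kV(-l))=0\qquad\mbox{for all }k\geq 0,\ l\geq 1.
\end{equation}

\smallskip\noindent
{\em Projective spaces.} Let $n\geq 3$. Dualizing a presentation of the family $V^*$ on $\BP^2\times\Lambda'$, we write $V$ as the kernel of a map $\phi:\sO(a)^b\to\sO(a')^{b'}$ of constant rank, with $a'\geq 0$. Its entries are forms in three variables, so it also defines a map on $\BP^n$. Fix a surjection $\chi:\sO(-1)^e\to\sO(a')^{b'}$ on $\BP^n$. The kernel $V'$ of the surjection $(\phi,\chi)$ is a family of vector bundles on $\BP^n$.

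Let $\varpi:\BP^n\setminus\Pi\to\BP^2$ be the linear projection, whose center $\Pi$ has codimension $3$. Outside $\Pi$, the bundle $\varpi^*V$ is a subbundle of $V'$, and the quotient is a subbundle of $\sO(-1)^e$. So $S^kV'/\varpi^*S^kV$ is filtered by subbundles of sums of copies of $\varpi^*(S^{k-l}V(-l))$ with $l\geq 1$. For any bundle $E$ on $\BP^2$,
$$H^0(\BP^n\setminus\Pi,\varpi^*E)=\bigoplus_{l\geq 0}H^0(\BP^2,E(-l))\otimes S^l(\BC^{n-2}).$$
By (\ref{e.neg}) and Hartogs' theorem, $H^0(\BP^n,S^kV')=H^0(\BP^2,S^kV)$. So $V'$ has the same jumps as $V$. For $n=2$, put $V'=V$.

\smallskip\noindent
{\em The general case.} Choose a finite surjection $\tau:A\to\BP^n$. Then $\tau_*\sO_A=\sO\oplus E$ for a vector bundle $E$, and
$$h^0(A,S^k\tau^*V')=h^0(\BP^n,S^kV')+h^0(\BP^n,S^kV'\otimes E).$$
Both terms take their minimum at a general parameter. So the sum exceeds its minimum wherever the first term does, and Lemma \ref{l.Baire} applies to $\tau^*V'$.
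\end{proof}

\end{document}
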